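\documentclass[aps,prx,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Range of Validity of the Geometric Speed Limit of Accessible State Preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the integrated energy fluctuations of a state preparation protocol are bounded from below by the length of the adiabatic path. This geometric speed limit was conjectured by Bukov, Sels and Polkovnikov, and Goll and Jonsson have since found counterexamples. We prove that it nevertheless holds for every protocol, however fast or strong, if the Hamiltonian is real and linear in the controls and the path is shorter than an explicit length. This length is independent of the system size $N$ for gapped interacting lattice models. For gapped free fermions it grows as $\sqrt N$ and covers a finite range of couplings. For a single control we find the exact threshold among trajectories near the adiabatic path: it is the first conjugate point of a one-dimensional Schr\"odinger operator. Beyond this point the bound is violated by arbitrarily slow protocols. Without time-reversal symmetry it generically fails for arbitrarily close endpoints. We compute the threshold for two spins, show that it is never reached within either phase of a long transverse-field Ising chain, and construct a two-body Hamiltonian for which the bound fails by an exponential factor.
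\end{abstract}

\maketitle

\section{Introduction}

Quantum speed limits relate the duration of a process to the energy uncertainty $\delta E$ which accompanies it~\cite{MT}. Their geometric origin was identified by Anandan and Aharonov~\cite{AA}: the integral $\ell_t=\int_0^T\delta E(t)\,dt$ is the Fubini-Study length of the trajectory (we set $\hbar=1$). It therefore exceeds the distance between the initial and final states. That distance is at most $\pi/2$, and it carries no information about the controls available in an experiment.

Bukov, Sels and Polkovnikov~\cite{BSP} proposed a bound which does depend on the controls. Given a family $H(\lambda)$, let $\ell_\lambda$ be the distance between two of its ground states, measured within the ground-state manifold. They conjectured that any protocol which uses only this family and connects the two states with unit fidelity obeys
\be
\ell_t\ge \ell_\lambda .
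\label{eq:conj}
\ee
They supported Eq.~\eqref{eq:conj} with solvable examples, numerical optimal control, and a perturbative argument for slow protocols. Counter-diabatic driving gives equality~\cite{Funo}, but it generally leaves the family.

Goll and Jonsson~\cite{GJ} showed that the conjecture is false in general. They gave counterexamples for a qubit, for harmonic oscillators, and for a qutrit with linear control, and traced them to the extrinsic curvature of the ground-state manifold. They also noted that Eq.~\eqref{eq:conj} survives when this manifold contains a shortest geodesic of the set of reachable states. They left two questions open: does extrinsic curvature always allow a shortcut, and is validity or failure the generic case? To our knowledge, Eq.~\eqref{eq:conj} has not been proved for all protocols in any general class of systems with a curved adiabatic path.

In this work we give such a proof, and we locate the point where the bound breaks down. For real Hamiltonians with linear controls, Eq.~\eqref{eq:conj} holds up to an explicit path length, whatever the curvature. The reason is dynamical. To advance while displaced toward the inside of a bend, the state must also acquire an imaginary velocity, and on short paths this costs more than the displacement saves. For longer paths and one control, we reduce the competition between the two effects to the sign of a single eigenvalue.

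A similar phenomenon is known in sub-Riemannian geometry, where singular curves can be locally shortest without solving the geodesic equation~\cite{Montgomery,LS}. We do not use those theorems, since here the accessible directions degenerate on the adiabatic path, which is not itself a trajectory. Our tools are the classical method of calibrations and Riccati equations~\cite{GF}, and Nenciu's adiabatic expansion~\cite{Nenciu}.

\section{Geometric Bound and Its Threshold}
\label{sec:results}

\subsection{Setup}

Consider a finite-dimensional system whose Hamiltonian is affine in the controls $\lambda^a$. A protocol is an arbitrary integrable function $u(t)$, $0\le t\le T$, with no bound on its amplitude. The system starts in the ground state of $H(\lambda_i)$ and evolves under $H(u(t))$. We write $\cF$ for its final fidelity with the ground state of $H(\lambda_*)$.

We describe the state by an orthogonal projector $\rho$ which obeys $i\dot\rho=[h(u),\rho]$, where $h(\lambda)=h_0+\lambda^aV_a$ is a Hermitian matrix. The ground state $P(\lambda)$ projects onto a fixed number of lowest levels of $h(\lambda)$. This covers three cases, with a normalization constant $\nu$:
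\begin{itemize}
\item[(A)] Any system: $h=H$, $\rho=|\psi\rangle\langle\psi|$, and $\nu=1$.
\item[(B)] Free fermions: $h$ is the single-particle Hamiltonian, $\rho$ is the one-body density matrix, and $\nu=1$. Uncoupled spins-$1/2$ correspond to a direct sum of traceless $2\times2$ blocks.
\item[(C)] Free fermions with pairing: $h$ is the Bogoliubov-de Gennes matrix, $\rho$ is the Nambu density matrix, and $\nu=1/2$.
\end{itemize}
We equip Hermitian matrices with the inner product $(A,B)=\frac\nu2\tr AB$ and norm $|A|$; the operator norm is $\|A\|$. In all three cases the fidelity of two states is $\prod_j(\cos\vartheta_j)^{2\nu}$, where $\vartheta_j$ are the principal angles between the projectors (for (C) this is the Onishi formula~\cite{Onishi}). Their squared distance is $\nu\sum_j\sin^2\vartheta_j$. Hence
\be
\delta E=|\dot\rho|,\qquad g_{ab}=(\partial_aP,\partial_bP),\qquad |\rho(T)-P(\lambda_*)|^2\le\ln(1/\cF),
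\label{eq:metric}
\ee
where $g_{ab}$ is the quantum metric.

Let $\lambda(s)$, $0\le s\le\ell_\lambda$, be the shortest path from $\lambda_i$ to $\lambda_*$, parametrized by arc length. Primes denote $d/ds$. We assume that it is a geodesic along which $g_{ab}$ is positive definite and the gap of $h$ above $P$ is at least $\Delta>0$. For one control it is just the interval between the endpoints. With $\bar P=1-P$, define along the path
\be
\cL A=-i[h,A],\qquad \cV_\delta A=-i[\delta^aV_a,A],\qquad \Pi A=PA\bar P+\bar PAP,\qquad \cR=\cL^{-1}\Pi .
\ee
The maps $\cL$, $\cV_\delta$ and $\cR$ are antisymmetric, $\Pi$ commutes with $\cL$, and $\cR$ has norm at most $1/\Delta$. We set
\be
\tau=P',\qquad K=P'',\qquad \kappa=\Pi K,\qquad \partial_\delta P=\delta^a\partial_aP .
\ee
Thus $\tau$ is the unit tangent and $\kappa$ is the curvature of the adiabatic path in the manifold of projectors. The geodesic equation says that $(\kappa,\partial_\delta P)=0$ for all $\delta$.

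Finally, let $\beta$ and $W$ be constants such that, along the path and for all $\delta$ with $|\partial_\delta P|=1$,
\be
|\cL\tau|\le W\Delta,\quad \|\tau\|\le\frac\beta2,\quad |\cV_\delta\tau|\le\beta\Delta,\quad |\cV_\delta\cR\,\partial_\delta P|\le\beta,\quad |\cV_\delta\cR\kappa|\le2\beta^2 .
\label{eq:constants}
\ee
Necessarily $W\ge1$. If the spectra of $h$ and $\delta^aV_a$ have widths at most $\Omega$ and $B|\delta|$, and $g_{ab}\delta^a\delta^b\ge G^2|\delta|^2$, one may take (App.~\ref{app})
\be
\beta=\frac{B}{G\Delta},\qquad W=\frac\Omega\Delta .
\label{eq:simple}
\ee

\subsection{Main Results}

{\bf Theorem 1.---}\emph{Let $h(\lambda)$ be real, with any number of controls. If $\ell_\lambda\le1/(110\,\beta W)$, then every protocol satisfies}
\be
\ell_t\ge\ell_\lambda-2\sqrt{\ln(1/\cF)} .
\label{eq:main}
\ee
\emph{In particular, Eq.~\eqref{eq:conj} holds for every unit-fidelity protocol.}

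\medskip
To go beyond this length we specialize to one control. Define
\be
w=\cR\tau,\qquad e=\frac{w}{|w|},\qquad k=\frac{\cR\kappa}{|w|},\qquad
U=2\nu\tr(\tau^2e^2)+(e,k)'-|e'|^2-2(e',k).
\label{eq:U}
\ee
Let $\mu_1$ be the lowest eigenvalue of $-d^2/ds^2-U$ on $[0,\ell_\lambda]$ with Dirichlet conditions. As the path is extended, $\mu_1$ decreases. It changes sign at the first \emph{conjugate point}, if there is one: the first zero $s>0$ of the solution of $y''+Uy=0$, $y(0)=0$, $y'(0)=1$.

To reach the target exactly we need a mild condition. We call the target \emph{linearly controllable} if the dynamics confines the state to a manifold whose tangent space at the target is spanned by $\tau,\cL\tau,\cL^2\tau,\dots$. In case (A) this holds if the excited levels of $H(\lambda_*)$ are nondegenerate and $V$ couples each of them to the ground state, which is generic. For uncoupled spins it holds if the Larmor frequencies differ and every spin turns with $\lambda$.

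\medskip
{\bf Theorem 2.---}\emph{Let $h(\lambda)$ be real, with one control.}
\begin{itemize}
\item[(a)] \emph{If $\mu_1>0$, there is $d_0>0$ such that Eq.~\eqref{eq:conj} holds for every unit-fidelity protocol whose trajectory stays within $d_0$ of the adiabatic path.}
\item[(b)] \emph{If $\mu_1<0$ and the target is linearly controllable, then for all small $\epsilon$ there is a unit-fidelity protocol, whose trajectory stays within $O(\epsilon)$ of the adiabatic path, with}
\be
\ell_t=\ell_\lambda+\tfrac12\mu_1\epsilon^2+O(\epsilon^3)<\ell_\lambda .
\ee
\emph{Up to corrections of size $O(\epsilon^5)$, it is a smooth monotonic ramp with rate $O(\epsilon)$.}
\end{itemize}

{\bf Theorem 3.---}\emph{Let $h(\lambda)$ be Hermitian, with one control, and set $\chi=(\kappa,\cR\tau)$. If $\chi$ vanishes along the path, Theorem 1 remains valid. If $\chi>0$ at some point and the target is linearly controllable, there are unit-fidelity protocols, slow in the sense of Theorem 2(b), with $\ell_t\le\ell_\lambda-c\epsilon$ for some $c>0$.}

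\medskip
These results have the following consequences.
\begin{itemize}
\item[(i)] \emph{Minimum time bound.} In the range of Theorem 1, the Cauchy-Schwarz inequality gives $T\ge\ell_\lambda/(\overline{\delta E^2})^{1/2}$ at unit fidelity, where the bar is a time average. Delta kicks are included as limits of short pulses. Equation~\eqref{eq:main} also provides the extension to imperfect fidelity asked for in Ref.~\cite{BSP}.

\item[(ii)] \emph{Many-body systems.} Take $N$ sites, a gap independent of $N$, and an extensive metric, $G^2\propto N$. For interacting spins with bounded finite-range couplings, $\beta$ and $W$ are bounded uniformly in $N$ (App.~\ref{app}). Theorem 1 then holds up to a length independent of $N$. For free fermions with bounded $B$ and $\Omega$, in any dimension and with or without disorder, Eq.~\eqref{eq:simple} gives a length of order $\sqrt N$. The bound then covers an interval of couplings which stays finite as $N\to\infty$.

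\item[(iii)] \emph{Curvature does not imply a shortcut.} If $\kappa\neq0$, the adiabatic path is not a shortest curve of states. Theorem 1 shows that on short paths no accessible protocol can exploit this. The first question of Ref.~\cite{GJ} therefore has a negative answer.

\item[(iv)] \emph{Time reversal decides the generic case at short distance.} For real $h$ we have $\chi=0$. In general, $\chi$ changes sign when the path is reversed. In case (A), with excitation energies $\omega_n$, Eq.~\eqref{eq:kappa} below gives
\be
\chi=2\lambda'^3\,\mathrm{Im}\sum_{n,m\ne0}\frac{V_{0n}V_{nm}V_{m0}}{\omega_n\,\omega_m^3},
\ee
which is nonzero for generic complex families with three or more levels. For these, Eq.~\eqref{eq:conj} fails in one of the two directions on arbitrarily short intervals. This answers the second question of Ref.~\cite{GJ} for a linear control and nearby endpoints.

\item[(v)] \emph{Slow protocols can violate the bound.} Theorem 2(b) and Sec.~\ref{sec:two} correct the perturbative argument of Ref.~\cite{BSP}. At fourth order in the rate, that argument keeps the square of the second-order correction to the wave function. It omits the product of the first- and third-order corrections, which has no definite sign.
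\end{itemize}

\section{Proof of the Geometric Bound}
\label{sec:proof}

We look for a function $F$ of the state which increases by $\ell_\lambda$ between the endpoints, but never grows faster than $\delta E$. Such a function is called a calibration.

\subsection{Motion Near the Adiabatic Path}

Fix a point $s$ on the path, and write $Z=\rho-P$ and $\delta=u-\lambda(s)$. Differentiating $\cL P=0$ gives $\cV_\delta P=-\cL\,\partial_\delta P$. The equation of motion is therefore exactly
\be
\dot\rho=\cL(Z-\partial_\delta P)+\cV_\delta Z .
\label{eq:eom}
\ee
Differentiating $\cL P=0$ twice along the path gives
\be
\kappa=\partial_{\lambda''}P-2\cR\cV_{\lambda'}\tau .
\label{eq:kappa}
\ee
The identities $\rho^2=\rho$ and $P^2=P$ imply
\be
Z-\Pi Z=\bar PZ^2\bar P-PZ^2P,\qquad K-\kappa=2(\bar P-P)\tau^2 ,
\label{eq:diag}
\ee
and $\tau^2$ commutes with $P$. Consequently
\be
\gamma\equiv(K,Z)=(\kappa,Z)+\nu\tr(\tau^2Z^2).
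\label{eq:gamma}
\ee
The number $\gamma$ measures the gain from cutting the corner. Let $d=|Z|$, $x=\beta d$ and $v=|\dot\rho|$. Let $v\sigma$ be the length of the component of $\dot\rho$ orthogonal to $\tau$. The next lemma shows that the gain is of second order in $x$ and $\sigma$.

\medskip
{\bf Lemma 1.---}\emph{We have $|K|\le3\beta$. If $h$ is real, $x\le1/2$ and $v>0$, then for every value of $u$,}
\be
|\gamma|\le12Wx\sigma+\tfrac92x^2 .
\label{eq:lemma}
\ee

\emph{Proof.} Since $\kappa\perp\partial_{\lambda''}P$, Eqs.~\eqref{eq:kappa} and \eqref{eq:constants} give $|\kappa|\le2\beta$. Equation~\eqref{eq:diag} gives $|K-\kappa|\le2\|\tau\|\le\beta$. Hence $|K|\le3\beta$, which proves Eq.~\eqref{eq:lemma} for $\sigma\ge1/4$.

Now let $\sigma<1/4$. For real $h$, the maps $\cL$ and $\cR$ turn real matrices into imaginary ones. Therefore
\be
\cR\,\partial_\delta P,\quad \cL\,\partial_\delta P,\quad \cR\kappa\quad\text{are orthogonal to }\tau .
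\label{eq:orth}
\ee
Put $a=|\partial_\delta P|$. We take the inner product of Eq.~\eqref{eq:eom} with $\cR\,\partial_\delta P$, $\tau$ and $\cR\kappa$ in turn:
\begin{align}
(\cR\,\partial_\delta P,\dot\rho)&=a^2-(\partial_\delta P,Z)-(\cV_\delta\cR\,\partial_\delta P,Z),\label{eq:t1}\\
(\tau,\dot\rho)&=-(\cL\tau,Z)-(\cV_\delta\tau,Z),\label{eq:t2}\\
(\cR\kappa,\dot\rho)&=-(\kappa,Z)-(\cV_\delta\cR\kappa,Z).\label{eq:t3}
\end{align}
Equation~\eqref{eq:t1} gives $a^2\le av\sigma/\Delta+ad+a^2x$, so $a\le2(d+v\sigma/\Delta)$. Equation~\eqref{eq:t2} then gives
\[
v\sqrt{1-\sigma^2}\le W\Delta d+a\Delta x\le2W\Delta d+v\sigma .
\]
It follows that $v\le3W\Delta d$ and $a\le2d(1+3W\sigma)$. Finally, Eq.~\eqref{eq:t3} gives
\[
|(\kappa,Z)|\le\frac{2\beta}\Delta v\sigma+2\beta^2ad\le6Wx\sigma+4x^2(1+3W\sigma)\le12Wx\sigma+4x^2 .
\]
The last term of Eq.~\eqref{eq:gamma} lies between $0$ and $2\|\tau\|^2d^2\le x^2/2$. $\square$

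\subsection{Proof of Theorem 1}

Write $\ell=\ell_\lambda$ and $d_*=|\rho(T)-P(\ell)|$. By Eq.~\eqref{eq:metric} it suffices to show $\ell_t+2d_*\ge\ell$. Suppose the contrary.

Extend the trajectory by the straight segment from $\rho(T)$ to $P(\ell)$, and call the resulting curve $X(t)$. From now on $Z$, $v$ and $\sigma$ refer to $X$. The curve is shorter than $\ell$, so for all $t$ and $s$,
\[
2|X-P(s)|\le|X-P(0)|+s+|X-P(\ell)|+\ell-s\le2\ell .
\]
Thus $x\le\beta\ell\le1/(110W)$ and $|\gamma|\le3/110$ throughout.

The function $f(s,t)=(\tau(s),X(t)-P(s))$ has $\partial_sf=\gamma-1<0$. Let $t_1$ be the last time at which $f(0,t)=0$, and $t_2$ the first later time at which $f(\ell,t)=0$. On $[t_1,t_2]$ the condition $(\tau,Z)=0$ defines a unique absolutely continuous $s(t)$. It runs from $0$ to $\ell$ and obeys
\be
\dot s=\frac{(\tau,\dot X)}{1-\gamma}.
\label{eq:sdot}
\ee

We choose
\be
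F=s\,(1-cx^2),\qquad c=360W^2 .
\ee
Note that $cx^2\le c\beta^2\ell^2<0.03$. Since $Z\perp\tau$, the derivative of $d^2$ is $2(Z,\dot X)$, which is at most $2dv\sigma$ in modulus. Using $2c\beta\ell\le6.6W$, we find
\be
\frac{\dot F}{v}\le\frac{\sqrt{1-\sigma^2}\,(1-cx^2)}{1-\gamma}+6.6\,Wx\sigma
\label{eq:Fdot}
\ee
whenever $v>0$; if $v=0$ then $\dot F=0$. On the added segment this already gives $\dot F\le2v$.

On the physical part of the curve, Lemma 1 yields
\[
-\ln(1-\gamma)\le1.1|\gamma|\le13.2\,Wx\sigma+4.95\,x^2\le\frac{\sigma^2}4+\frac{cx^2}2 .
\]
The first term of Eq.~\eqref{eq:Fdot} is therefore at most
\[
e^{-\sigma^2/4-cx^2/2}\le1-\frac{\sigma^2}8-90W^2x^2\le1-6.7\,Wx\sigma ,
\]
and so $\dot F\le v$.

We have $F(t_1)=0$ and $F(t_2)=\ell-c\beta^2\ell\,d(t_2)^2\ge\ell-d(t_2)$. The part of the curve after $t_2$ has length at least $d(t_2)$. Adding the two contributions gives $\ell_t+2d_*\ge\ell$, a contradiction. $\square$

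\medskip
Reality was used only in Eq.~\eqref{eq:orth}. For one control, $\partial_\delta P$ is parallel to $\tau$, so the first two relations there follow from antisymmetry. The third is $\chi=0$. This proves the first half of Theorem 3.

\section{Slow Protocols and the Conjugate Point}

In this section there is one control, and $\ell=\ell_\lambda$. Constants in error terms may depend on the system.

\subsection{Length of a Slow Protocol}

{\bf Lemma 2.---}\emph{Let the target be linearly controllable. Let $r(s)$ be smooth on $[0,\ell]$, positive inside, with simple zeros at the ends. For small $\epsilon$ there is a unit-fidelity protocol, which follows the ramp $\dot s=\epsilon r(s)$ up to corrections $O(\epsilon^5)$, such that}
\be
\ell_t=\ell-\epsilon\int_0^\ell r\chi\,ds+O(\epsilon^2).
\label{eq:first}
\ee
\emph{If $h$ is real, then with $y=r|w|$,}
\be
\ell_t=\ell+\frac{\epsilon^2}2\int_0^\ell\left(y'^2-Uy^2\right)ds+O(\epsilon^3).
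\label{eq:second}
\ee

\emph{Proof.} Set $P_0=P$ and, for $j\ge1$,
\be
P_j=\cR(rP_{j-1}')+\bar PS_j\bar P-PS_jP,\qquad S_j=\sum_{i=1}^{j-1}P_iP_{j-i}.
\ee
This is Nenciu's recursion with slow-time derivative $r\,d/ds$, and its solution satisfies $\cL P_j=rP_{j-1}'$ for all $j\ge1$~\cite{Nenciu}. By induction, each $P_j$ with $j\ge1$ is smooth and vanishes at both ends. The curve $X=\sum_{j=0}^5\epsilon^jP_j$ obeys
\[
\epsilon rX'-\cL X=\epsilon^6rP_5' .
\]

Drive the system with $u=\lambda(s(t))$, where $\dot s=\epsilon r(s)$ and $s$ runs from $\epsilon^5$ to $\ell-\epsilon^5$. This takes a time $O(\epsilon^{-1}\ln\epsilon^{-1})$. Initially $\rho-X=O(\epsilon^5)$. The evolution preserves the norm, so the source term adds at most $\epsilon^5\int|P_5'|\,ds$ to this error. Hence $\rho-X$ and its time derivative are $O(\epsilon^5)$ throughout. The length of the trajectory differs from $\int_0^\ell|X'|\,ds$ by $O(\epsilon^4\ln\epsilon^{-1})$.

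The ramp ends within $O(\epsilon^5)$ of the target. There, Eq.~\eqref{eq:eom} linearizes to $\dot Z=\cL Z-\cL\,\partial_\delta P$. Since $\cL$ is invertible on the tangent space, our controllability assumption is Kalman's rank condition for this system. The time-one map is then a submersion in the control~\cite{Coron}. By the implicit function theorem, a pulse $u=\lambda_*+O(\epsilon^5)$ of unit duration reaches the target exactly. It adds $O(\epsilon^5)$ to the length.

It remains to expand the length of $X$:
\[
|X'|=1+\epsilon(\tau,P_1')+\epsilon^2\left[(\tau,P_2')+\tfrac12|P_1'|^2-\tfrac12(\tau,P_1')^2\right]+O(\epsilon^3).
\]
Since $P_1=rw$, an integration by parts gives Eq.~\eqref{eq:first}. For real $h$, $P_1=ye$ is imaginary and $(\tau,P_1')=0$. Also $\int(\tau,P_2')\,ds=-\int(K,P_2)\,ds$, and Eq.~\eqref{eq:diag} gives
\[
(K,P_2)=-y\,\big(k,(ye)'\big)+\nu y^2\tr(\tau^2e^2).
\]
The coefficient of $\epsilon^2$ in the length is thus
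\[
\int_0^\ell\left[\tfrac12y'^2+\tfrac12y^2|e'|^2+yy'(e,k)+y^2(e',k)-\nu y^2\tr(\tau^2e^2)\right]ds .
\]
Integrating the third term by parts gives Eq.~\eqref{eq:second}. $\square$

\medskip
Theorem 2(b) follows by taking $y$ to be the normalized positive eigenfunction belonging to $\mu_1$. The second half of Theorem 3 follows by concentrating $r$ where $\chi>0$. Letting $\epsilon\to0$ also shows that, in the setting of Lemma 2, the bound of Theorem 1 is tight.

\subsection{Proof of Theorem 2(a)}

We now allow arbitrary protocols again and use a finer calibration. The adiabatic path does not intersect itself, because $\tr VP$ is strictly decreasing in $\lambda$. Extend it slightly at both ends. For small $d_0$, the nearest point $P(s)$ to $\rho$ is then unique and smooth in $\rho$. We have $(\tau,Z)=0$, and Eq.~\eqref{eq:sdot} holds with $X=\rho$.

On a slightly larger interval the lowest Dirichlet eigenvalue $\eta$ is still positive. The logarithmic derivative $p$ of its eigenfunction is smooth in the range we need, and it satisfies
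\be
p'+p^2+U=-\eta<0 .
\label{eq:riccati}
\ee
Define the imaginary matrix $b=k+e'+pe$, a symmetric linear map $M$, and a function $F$ by
\be
MA=(e,A)\,b+(b,A)\,e-(b,e)(e,A)\,e,\qquad F=s+\tfrac12(Z,MZ).
\ee
Then $Me=b$, and $M$ annihilates real matrices. The function $F$ equals $0$ at the initial state and $\ell$ at the target, so it suffices to prove $\dot F\le v$.

Let $v>0$. Let $\theta$ be the angle between $\dot\rho$ and $\tau$, so that $\sigma=\sin\theta$. Let $vJ$ be the imaginary component of $\dot\rho$; then $|J|\le\sigma$. We have
\be
\frac{\dot F}v=\frac{\cos\theta}{1-\gamma}\left[1+\tfrac12(Z,M'Z)\right]+(MZ,J).
\label{eq:F2}
\ee
This is $\cos\theta+O(d)$. Given any $\theta_0>0$, it is therefore below $1$ for $\theta\ge\theta_0$, provided $d_0$ is small enough.

For small $\theta$, applying $\cR$ to Eq.~\eqref{eq:eom} gives
\[
\Pi Z-\partial_\delta P=vw+O(v\sigma+|\delta|d).
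\]
Both $Z$ and $w$ are orthogonal to $\tau$, while $\partial_\delta P$ is parallel to it. Hence $\delta=O(v\sigma)$. Together with Eq.~\eqref{eq:diag}, this gives $Z=vw+O(v\sigma+d^2)$. So $y\equiv v|w|$ is comparable to $d$, and
\[
Z=ye+O(y\sigma+y^2),\qquad\delta=O(y\sigma).
\]
Write $O_3$ for $O((y+\sigma)^3)$. Equations~\eqref{eq:gamma} and \eqref{eq:t3} now give
\[
\gamma=-y(k,J)+\nu y^2\tr(\tau^2e^2)+O_3 .
\]
Also $(e,M'e)=(b,e)'-2(b,e')$. Inserting these into Eq.~\eqref{eq:F2}, we obtain
\[
\frac{\dot F}v=1-\frac{\sigma^2}2+y(b-k,J)+\frac{y^2}2\left[2\nu\tr(\tau^2e^2)+(b,e)'-2(b,e')\right]+O_3 .
\]
The bracket equals $U+p'-|e'|^2$, and $|b-k|^2=|e'|^2+p^2$. By Eq.~\eqref{eq:riccati}, the bracket is $-\eta-|b-k|^2$. Therefore
\be
\frac{\dot F}v\le1-\tfrac12\big(\sigma-y|b-k|\big)^2-\tfrac12\eta y^2+O_3 .
\ee
The quadratic form is negative definite in $(\sigma,y)$, uniformly in $s$. It dominates $O_3$ once $\theta_0$ and $d_0$ are small. $\square$

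\section{Analytical Examples}

The first two examples consist of uncoupled spins in fields which lie in the $xz$-plane. Let spin $j$ have Larmor frequency $\omega_j$ and ground-state Bloch angle $\theta_j$. Then $ds^2=\frac14\sum_jd\theta_j^2$, and we set $\tau_j=\theta_j'/2$. The $j$th blocks of $w$ and $\cR\kappa$ are proportional to $\sigma^y$, and Eq.~\eqref{eq:U} becomes
\be
U=4\sum_j\tau_j^2e_j^2+(e\cdot k)'-|e'|^2-2e'\cdot k,\qquad
e_j=\frac{\tau_j}{\omega_j|w|},\quad k_j=\frac{\tau_j'}{\omega_j|w|},\quad |w|^2=\sum_j\frac{\tau_j^2}{\omega_j^2}.
\label{eq:Uspins}
\ee

\subsection{Two Spins in a Common Field}
\label{sec:two}

Conjugate points occur already for
\be
H(\lambda)=-g_1S_1^z-g_2S_2^z-\lambda(S_1^x+S_2^x).
\ee
Take $g_1=\zeta^5$, $g_2=1$ and $\lambda=\zeta^2\xi$. Here $\xi$ lies in a fixed interval $[\xi_i,\xi_*]\subset(0,\infty)$ and $\zeta$ is small. Since $\theta_j=\arctan(\lambda/g_j)$ and $\omega_j^2=g_j^2+\lambda^2$, we find
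\[
\frac{ds}{d\xi}=\frac{\zeta^2}2,\qquad(\tau_1,\tau_2)=\left(\frac\zeta{\xi^2},1\right),\qquad(\omega_1,\omega_2)=(\zeta^2\xi,1).
\]
Each entry holds up to a factor $1+O(\zeta^2)$, uniformly with its derivatives. The second spin thus dominates the length, while the first dominates $w$. It follows that
\[
e=\big(1+O(\zeta^2),\,O(\zeta)\big),\qquad\frac{ds}{d\xi}\,k=\left(-\frac2\xi+O(\zeta^2),\,O(\zeta^3)\right),\qquad\left(\frac{ds}{d\xi}\right)^2U=\frac2{\xi^2}+O(\zeta^2).
\]
As $\zeta\to0$, the equation for the conjugate point becomes $d^2y/d\xi^2+2y/\xi^2=0$. Its solution vanishing at $\xi_i$ is $y=\sqrt\xi\,\sin[\frac{\sqrt7}2\ln(\xi/\xi_i)]$. The threshold therefore tends to
\be
\lambda_*/\lambda_i=e^{2\pi/\sqrt7}\approx10.7 .
\ee
The Larmor frequencies differ, so the target is linearly controllable. For any larger ratio and small enough $\zeta$, arbitrarily slow unit-fidelity protocols violate Eq.~\eqref{eq:conj}. For any smaller ratio and small enough $\zeta$, no trajectory near the adiabatic path does.

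\subsection{Transverse-Field Ising Chain}

Consider the ring $H=-\sum_j\sigma_j^z\sigma_{j+1}^z-\lambda\sum_j\sigma_j^x$ with $N$ even. In the even-parity sector it is equivalent to uncoupled spins labeled by $q=\pi(2j-1)/N\in(0,\pi)$. They have
\[
\omega_q^2\propto D=1-2\lambda\cos q+\lambda^2,\qquad|\partial_\lambda\theta_q|=\frac{\sin q}D .
\]
Theorem 1 applies on intervals of $N$-independent width away from $|\lambda|=1$. We now show that there is no conjugate point within either phase.

Let $z=\lambda^2<1$. As $N\to\infty$, sums over $q$ converge to integrals, locally uniformly in $\lambda$ together with their derivatives. For $n=2,3,4,5$, the integrals $\frac2\pi\int_0^\pi\sin^2q\,D^{-n}dq$ equal~\cite{GR}
\[
\frac1{1-z},\qquad\frac1{(1-z)^3},\qquad\frac{1+z}{(1-z)^5},\qquad\frac{1+3z+z^2}{(1-z)^7},
\]
and $\frac2\pi\int_0^\pi\sin^4q\,D^{-5}dq=\frac34(1-z)^{-5}$. In this limit $g_{\lambda\lambda}=N/[16(1-z)]$.

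Put $a_q=\partial_\lambda\ln D=[1-(1-z)/D]/\lambda$, and average with the weights $e_q^2\propto\sin^2q/D^3$. Then $a_q$ has mean $\langle a\rangle=-2\lambda/(1-z)$ and variance $(1-z)^{-2}$. Moreover,
\[
\partial_\lambda\ln|e_q|=-\tfrac32\big(a_q-\langle a\rangle\big),\qquad\partial_\lambda\ln|\tau_q|=-a_q-\frac\lambda{1-z},\qquad k_q=e_q\,(\ln|\tau_q|)' .
\]
In units of $16/[N(1-z)]$, the four terms of Eq.~\eqref{eq:Uspins} are $\frac34$, $1$, $-\frac94$ and $-3$. Hence
\be
\lim_{N\to\infty}NU=-\frac{56}{1-\lambda^2}<0 .
\ee
For $|\lambda|>1$, the identity $D(\lambda)=\lambda^2D(1/\lambda)$ gives the same result with $\lambda$ replaced by $1/\lambda$. So $\mu_1>0$, and Theorem 2(a) applies, between any two fields in the same phase once $N$ is large.

\subsection{Exponential Violation at Large Distance}

Some restriction on the distance is essential in Theorem 1, even if one allows a large prefactor. As in Refs.~\cite{BSP,GJ}, we use a constant pulse which implements a symmetry. Take $L+1$ qubits with $n_j=(1-\sigma_j^z)/2$ and $\mathcal N=\sum_{j=1}^L2^{j-1}n_j$. Consider the real two-body Hamiltonian
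\be
H(\lambda)=2\mathcal N^2+n_0-\lambda\,\sigma_0^x\Big(\mathcal N+\varepsilon\sum_{j=1}^L\sigma_j^x\Big),\qquad\lambda_*=-\lambda_i=4(2^L-1).
\ee
For $\varepsilon>0$ its ground state is always unique. This is clear at $\lambda=0$. It follows from the Perron-Frobenius theorem for $\lambda>0$, and from $\sigma_0^zH(\lambda)\sigma_0^z=H(-\lambda)$ for $\lambda<0$. Since $e^{-i\pi H(0)}=\sigma_0^z$, the protocol $u=0$, $T=\pi$ has unit fidelity.

At $\varepsilon=0$, the lowest energy in the sector $\mathcal N=m$ is $2m^2+\frac12-(\frac14+\lambda^2m^2)^{1/2}$. For $\lambda=\pm4m_0$ it exceeds $2(m-m_0)^2-2m_0^2$ by an amount between $0$ and $\frac12$. For $m_0=0,\dots,2^L-1$, the ground state is therefore unique and has $\mathcal N=m_0$. Consecutive ground states on this grid of $\lambda$ are at distance $\pi/2$. The initial state has a sharp value of $\mathcal N$, so $\delta E\le1/2$ during the pulse. By continuity, for small $\varepsilon>0$,
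\be
\ell_t\le2,\qquad\ell_\lambda\ge3\,(2^L-1).
\ee
No version of Eq.~\eqref{eq:conj} weakened by a factor polynomial in the number of qubits can hold for all real two-body families. The couplings here span exponentially many scales, so the example does not give a fast protocol with bounded couplings.

\section{Discussion/Outlook}

The geometric speed limit is a local minimality principle for the adiabatic path. For real Hamiltonians with linear controls it holds for all protocols up to an explicit length. For one control, it holds among nearby trajectories up to the first conjugate point and generically fails beyond it. Locating this point requires no optimization over protocols, only the potential $U$ in Eq.~\eqref{eq:U}. When time-reversal symmetry is broken, the quantity $\chi$ generically produces a shortcut in one direction at first order in the rate.

Our results have two main limitations. First, Theorem 2(a) concerns a neighborhood of the adiabatic path, whose size we have not controlled as a function of $N$. A distant trajectory may become shorter before the conjugate point is reached, and the borderline case $\mu_1=0$ is undecided. Second, for interacting systems Theorem 1 covers lengths of order one, that is, parameter changes of order $N^{-1/2}$. Whether it extends to lengths of order $\sqrt N$, as it does for free fermions, remains open.

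\appendix

\section{Size Dependence of the Constants}
\label{app}

\emph{General bound.} The maps $\cL$ and $\cV_\delta$ have norms at most $\Omega$ and $B|\delta|$, and $|\partial_\delta P|=1$ implies $|\delta|\le1/G$. The off-diagonal block of $\tau$ is
\[
\bar P\tau P=-\int_0^\infty e^{-th}\,\bar P\lambda'^aV_aP\,e^{th}\,dt .
\]
Since $\|\bar P\lambda'^aV_aP\|\le B/(2G)$, we get $\|\tau\|\le B/(2G\Delta)$. With the constants~\eqref{eq:simple}, the first four inequalities in Eq.~\eqref{eq:constants} follow. The third gives $|\kappa|\le2\beta$, as in Lemma 1, and this gives the fifth.

\emph{Interacting systems.} Consider case (A) for spins on a box or torus of $N$ sites in $\mathsf D$ dimensions. Let $H$ and $V_a$ be sums of one term per site, of bounded norm and range. Assume that along the path the ground state $\phi$ is unique, with gap at least $\Delta$, and that $G^2\ge c_0N$. All constants below are independent of $N$.

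Let $R=\bar P(H-E_0)^{-1}$. Let $\hat V$ stand for $\delta^a(V_a-\langle V_a\rangle)$ with $|\delta|=O(N^{-1/2})$, where $\delta$ may differ between factors. We claim that the vectors
\be
\hat V\phi,\qquad\hat VR\hat V\phi,\qquad\hat VR^2\hat V\phi,\qquad\hat VR^2\hat VR\hat V\phi
\label{eq:vectors}
\ee
have norms $O(1)$.

One can write $R=\int f(t)e^{i(H-E_0)t}dt$, where $f$ depends only on $\Delta$, is integrable, and decays faster than any power~\cite{BMNS}. It therefore suffices to bound $\|\hat V(t_1)\cdots\hat V(t_n)\phi\|^2$, for $n\le3$, by a polynomial in $t=\max_i|t_i|$. This squared norm is a sum, with weights $O(N^{-n})$, of correlators of $2n$ time-evolved local operators of zero mean.

For each correlator, let $l$ be the largest distance from one of its sites to the nearest of the others. Grouping sites within distance $l$ produces at most $n$ clusters. There are thus $O(N^n(1+l)^{2n\mathsf D})$ correlators with a given $l$. By the Lieb-Robinson bound, each operator can be truncated to a ball of radius $l/3$ with error $O(e^{c_1t-c_2l})$, up to a power of $l$~\cite{LR,NS}. The isolated operator then commutes with the rest. In a unique gapped ground state, connected correlations decay exponentially with distance, with a prefactor polynomial in the sizes of the supports~\cite{NS,HK}. The correlator is therefore $O(\min\{1,e^{c_1t-c_3l}\})$ for some $c_3>0$. Summing over $l$ gives a polynomial in $t$, which proves the claim.

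Now identify $A=|\alpha\rangle\langle\phi|+|\phi\rangle\langle\alpha|$ with the vector $\alpha\perp\phi$. Then $\cR$ acts as $iR$, the matrix $\partial_\delta P$ corresponds to $-R\hat V\phi$, and
\[
|\cV_\delta A|\le2\left(\|\hat V\alpha\|+\|\alpha\|\,\|\hat V\phi\|\right).
\]
We have $\|\tau\|=1$, and the first three vectors in Eq.~\eqref{eq:vectors} bound $|\cL\tau|$, $|\cV_\delta\tau|$ and $|\cV_\delta\cR\,\partial_\delta P|$. Equation~\eqref{eq:kappa} and $\kappa\perp\partial_{\lambda''}P$ give $|\partial_{\lambda''}P|=O(1)$, so $|\lambda''|=O(N^{-1/2})$. Hence $\kappa$ corresponds to $-R\hat V\phi+2R\hat VR\hat V\phi$, and the last two vectors in Eq.~\eqref{eq:vectors} bound $|\cV_\delta\cR\kappa|$. Thus $\beta$ and $W$ can be chosen independently of $N$.

\end{document}
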